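# A POLYLOGARITHMIC DENSITY BOUND ON THE CHROMATIC INDEX OF MULTIGRAPHS

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $G$ be a multigraph with maximum degree $\Delta$, density $\Gamma$ and maximum multiplicity $\mu$, and let $\phi=\max\{\Delta,\lceil\Gamma\rceil\}$. Plantholt bounded $\chi'(G)-\phi$ by a logarithmic term, and the Goldberg–Seymour theorem has since reduced this term to 1. Goldberg conjectured that the extra color is not needed when $\Gamma\le\Delta-1$. We prove that $\chi'(G)\le\max\{\Delta,\ \Gamma+C\mu\log^3(2\Delta/\mu)\}$ for an absolute constant $C$. Consequently $\chi'(G)=\phi$ unless $\Delta-C\mu\log^3(2\Delta/\mu)<\Gamma\le\Delta$.

## 1. The Result

Multigraphs are finite and have no loops. We write $\Delta(G)$, $\mu(G)$ and $\chi'(G)$ for the maximum degree, the maximum edge multiplicity and the chromatic index of $G$, and omit $G$ when it is understood. The symbol $\log$ denotes the logarithm to base 2.

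For a set $S$ of vertices, let $e(S)$ be the number of edges with both ends in $S$. The *density* and the *maximum average degree* of $G$ are
$$\Gamma(G)=\max_{|S|\ge3\text{ odd}}\frac{2e(S)}{|S|-1},\qquad \operatorname{mad}(G)=\max_{S\neq\emptyset}\frac{2e(S)}{|S|}.$$
Both $\Delta$ and $\Gamma$ are lower bounds for $\chi'$, and hence so is $\phi=\max\{\Delta,\lceil\Gamma\rceil\}$. The classical upper bound is the following.

**Theorem A.** (Vizing, Gupta; see [19]) Every multigraph satisfies $\chi'\le\Delta+\mu$.

Kahn [13] proved that $\chi'\le(1+o(1))\phi$, and Plantholt made the error logarithmic.

**Theorem B.** (Plantholt [15]) A multigraph of order $n\ge3$ with at least one edge satisfies $\chi'\le\phi+\log_{3/2}\min\{(n+1)/3,\phi\}$.

This has been superseded by the proof of the Goldberg–Seymour conjecture.

**Theorem C.** (Chen, Jing & Zang [7]; see also [6], [12]) Every multigraph satisfies $\chi'\le\max\{\Delta+1,\lceil\Gamma\rceil\}$.

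Theorem C determines $\chi'$ when $\Gamma>\Delta$. It can therefore be improved only by saving the last color when $\Gamma\le\Delta$. The Petersen graph shows that this is not always possible, but Goldberg proposed that a small gap between $\Gamma$ and $\Delta$ is enough.

**Conjecture A.** (Goldberg [11]) If $\Gamma\le\Delta-1$, then $\chi'=\Delta$.

The closest results come from the study of *$\Delta$-critical* multigraphs, which have $\chi'=\Delta+1$ while all their proper subgraphs are $\Delta$-edge-colorable.

**Theorem D.** (Cao & Chen [4]) Every $\Delta$-critical simple graph has average degree at least $(1-o(1))\Delta$, as $\Delta\to\infty$.

**Theorem E.** (Chen, Ma, Su & Wang [8]) Every $\Delta$-critical multigraph with $\Delta\ge113$ has average degree at least $(\Delta+\sqrt{2\Delta-1})/2$.

These theorems call for a gap $\Delta-\Gamma$ of $o(\Delta)$ in simple graphs, and of about $\Delta/2$ in multigraphs. Conjecture A itself is known for $\Delta\le5$ [8], and for simple graphs of large order $n$ with $\Delta\ge n/4$ [5]. We show that a gap of $\mu$ times a polylogarithmic factor suffices, whatever the order.

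**Theorem 1.** There is an absolute constant $C$ such that every multigraph $G$ of order $n\ge3$ with at least one edge satisfies
$$\chi'(G)\le\max\Big\{\Delta,\ \operatorname{mad}(G)+C\mu\log^3\frac{2\Delta}{\mu}\Big\}\le\max\Big\{\Delta,\ \Gamma+C\mu\log^3\frac{2\Delta}{\mu}\Big\}.$$

Since $\Delta/\mu\le\min\{n-1,\phi\}$, the logarithm is controlled by the same two parameters as in Theorem B. The difference from Theorems A, B and C is that nothing is added to $\Delta$. Using Theorem 1 when $\Gamma\le\Delta-C\mu\log^3(2\Delta/\mu)$, and Theorem C otherwise, gives the following strengthening of Theorem C.

**Corollary 1.** For $G$ as in Theorem 1, we have $\chi'(G)=\phi(G)$ unless
$$\Delta-C\mu\log^3(2\Delta/\mu)<\Gamma\le\Delta,$$
in which case $\chi'(G)\le\phi(G)+1$.

For simple graphs, and for any bounded multiplicity, the required gap thus drops to $O(\log^3\Delta)$. It is $o(\Delta)$ whenever $\mu=o(\Delta)$.

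## 2. The Approach

We use no recoloring arguments. Instead we divide the edges into bipartite pieces whose maximum degrees add up to at most $\Delta$, and color each piece optimally.

**Lemma A.** (König) Every bipartite multigraph satisfies $\chi'=\Delta$.

Most of the work goes into the case of bounded multiplicity.

**Proposition 1.** There is an absolute constant $K$ with the following property. If $k\ge2$ is an integer and $G$ is a multigraph with $\Delta(G)\le k$, $\mu(G)\le8$ and $\operatorname{mad}(G)\le k-K\ln^3k$, then $\chi'(G)\le k$.

To prove it, we attach leaves until all original vertices have degree $k$, and choose $O(\log k)$ random bipartitions of the vertices. Each edge goes to the first bipartition that separates its ends. The resulting pieces are nearly regular, and we make them exactly regular, apart from the leaves, by moving edges from the first piece to the others.

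Ferber and Jain [10] used random bipartite pieces to edge-color spectral expanders. The scheme of regularizing logarithmically many pieces was used for such graphs by Ferber, Frederickson, Mao, Yepremyan and Zhu [9]. Our difficulty is that the expansion is very weak. We are guaranteed only $K\ln^3k$ boundary edges per vertex of a set, while the degree errors have order $\sqrt k$. We must therefore show that the errors nearly cancel on every set with small boundary.

Two devices achieve this. First, we approximate such sets by *templates* determined by small random samples, an idea from Sapozhenko's container method [17]. Second, we balance the bipartitions on groups of four vertices, chosen along a forest that rarely crosses the boundary of a template. This forest is in the spirit of thin trees [2]. Added leaves and the bipartite double cover, which we also need, appear in [5] as well.

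The proof has three parts. Part 1 constructs the bipartitions. Part 2 regularizes the pieces and proves Proposition 1. Part 3 reduces Theorem 1 to Proposition 1.

## 3. Additional Background

Let $e(u,v)$ be the number of edges joining $u$ and $v$, and put $e(u,S)=\sum_{v\in S}e(u,v)$. For a multigraph or edge set $A$, let $\partial(S;A)$ be the set of its edges with exactly one end in $S$, and let $\deg_A$ be its degree function. For a weighting $x$ of the edges, $\deg_x(u)$ is the total weight at $u$. For a function $f$ on vertices, $f(S)=\sum_{u\in S}f(u)$.

The first two lemmas can be found in [18].

**Lemma B.** (a) (Edmonds) A nonnegative edge weighting is a convex combination of matchings if it has weight at most 1 at each vertex and at most $(|S|-1)/2$ inside each odd set $S$.

(b) (Hakimi) Each edge of $G$ can be assigned to one of its ends, its *owner*, so that no vertex owns more than $\lceil\operatorname{mad}(G)/2\rceil$ edges.

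**Lemma C.** (Gale, Hoffman) Let $A$ be a bipartite multigraph whose sides are given by $\sigma:V(A)\to\{\pm1\}$. Let $V\subseteq V(A)$, $f:V\to\mathbb R$ and $a\le a'$. For $S\subseteq V$, let $d^\pm(S)$ count the edges of $\partial(S;A)$ whose end in $S$ has sign $\pm1$. There is a weighting $x:E(A)\to[a,a']$ with $\deg_x=f$ on $V$ if and only if
$$a\,d^+(S)-a'd^-(S)\le\sum_{u\in S}\sigma(u)f(u)\le a'd^+(S)-a\,d^-(S)\qquad\text{for all }S\subseteq V.$$
If $a$, $a'$ and $f$ are integral, then $x$ can be taken integral.

This is the usual feasibility theorem for flows, after directing the edges from the positive side to the negative side and merging the vertices outside $V$. The next lemma is the rounding argument of Beck and Fiala [3].

**Lemma D.** Let $x_1,\dots,x_h$ be nonnegative edge weightings of a multigraph, with sum at most 1 on each edge. There are disjoint edge sets $R_1,\dots,R_h$ such that $R_j$ lies in the support of $x_j$ and $|\deg_{R_j}(u)-\deg_{x_j}(u)|\le4$ for all $u$ and $j$.

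**Proof.** Add a weighting $x_0$ that brings the sum on each edge up to 1. Suppose that $F>0$ of the values lie strictly between 0 and 1, and regard these as variables. For each edge with a variable, require the sum on that edge to stay equal to 1. Such an edge has at least two variables, so this gives at most $F/2$ equations. For each pair $(u,j)$ such that $\deg_{x_j}(u)$ involves at least five variables, require that degree to stay fixed. This gives at most $2F/5$ equations.

There are fewer than $F$ equations, so we can move along a line of solutions until some variable reaches 0 or 1. Repeat until all values are integral. A degree changes only after at most four of its terms remain variable, so it changes by at most 4. ◊

We need three concentration inequalities; see [1], [14] and [16] respectively.

**Lemma E.** Let $t>0$.

(a) (Chernoff) Let $F$ be a sum of independent random variables with values in $[0,8]$. If $\mathbb EF\ge3t$, then $\Pr(F\le2t)\le\exp(-t/48)$. If $\mathbb EF\le t$, then $\Pr(F\ge2t)\le\exp(-t/24)$.

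(b) (McDiarmid) Let $F$ be a function of independent variables, the $j$th of which affects $F$ by at most $c_j$. With probability at least $1-2\exp(-t)$, we have $|F-\mathbb EF|\le(t\sum_jc_j^2)^{1/2}$.

(c) (Hanson–Wright) Let $\xi$ be a vector of independent uniform signs, and let $M$ be a real square matrix with operator norm $\|M\|$ and Frobenius norm $\|M\|_F$. With probability at least $1-2\exp(-t)$,
$$|\xi^{T}M\xi-\operatorname{tr}M|=O(\sqrt t\,\|M\|_F+t\|M\|).$$

The Lovász Local Lemma will be used in the following form.

**Lemma F.** Let $k\ge2$. Consider finitely many events defined on independent random variables, each event having a positive integer *order*. Suppose that each event of order $m$ uses at most $k^3m$ variables and has probability at most $k^{-20m}$. Suppose also that each variable is used by at most $k^{10m}$ events of order $m$. Then with positive probability no event occurs.

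**Proof.** Give each event of order $m$ the weight $x=k^{-15m}$. The events sharing a variable with a fixed event of order $m$ have total weight at most $k^3m\sum_{j\ge1}k^{-5j}\le m/2$. The product of $1-x$ over these events is therefore at least $\exp(-m)\ge k^{-5m}$, and the general Local Lemma [1] applies. ◊

To count events, we use the standard fact that in a graph of maximum degree at most $d$, each vertex lies in at most $(3d)^m$ connected sets of $m$ vertices. Two observations about the maximum average degree complete the preparation.

**Observation 1.** If $G$ has at least three vertices, then $\operatorname{mad}(G)\le\Gamma(G)$.

**Proof.** We show that $2e(S)/|S|\le\Gamma$ for every nonempty $S$. This is clear if $|S|$ is odd. If $|S|=2$, add any third vertex. If $|S|\ge4$ is even, delete a vertex $v$ of least degree in the subgraph induced by $S$; then $2e(S-v)/(|S|-2)\ge2e(S)/|S|$. ◊

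**Observation 2.** Let $d$ and $\mu$ be positive integers. If $\Delta(H)\le d$, $\mu(H)\le\mu$ and $\operatorname{mad}(H)\le d-\mu$, then some matching of $H$ covers all vertices of degree $d$.

**Proof.** If $|S|\le d/\mu$, then $2e(S)\le\mu|S|(|S|-1)\le d(|S|-1)$. Otherwise $2e(S)\le(d-\mu)|S|\le d(|S|-1)$. By Lemma B(a), the constant weighting $1/d$ is a convex combination of matchings. Each of these covers every vertex of degree $d$. ◊

## 4. Main Theorem

By Observation 1, only the first inequality of Theorem 1 needs proof.

**Theorem 1.** There is an absolute constant $C$ such that every multigraph $G$ of order $n\ge3$ with at least one edge satisfies
$$\chi'(G)\le\max\{\Delta,\ \operatorname{mad}(G)+C\mu\log^3(2\Delta/\mu)\}.$$

**Proof.** In Parts 1 and 2, let $G$ and $k$ be as in Proposition 1, and put $V=V(G)$ and $\ell=\ln k$. All constants implied by $O(\cdot)$ are absolute and independent of $K$, which we take sufficiently large. The hypothesis gives $k\ge K\ell^3\ge K\ln^32$, so $k$ is also large.

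Form $G^+$ by attaching $k-\deg_G(v)$ new leaves to each $v\in V$. Every vertex of $V$ now has degree $k$, so
$$|\partial(S;G^+)|=k|S|-2e(S)\ge K\ell^3|S|\qquad\text{for all }S\subseteq V.\tag{1}$$
Until Part 3, edges are counted in $G^+$.

### *Part 1 – Choosing the Bipartitions*

A *template* is an ordered pair $(Z,Z')$ of subsets of $V$. Its *order* is $m=|Z\cup Z'|$, and we associate with it
$$X=\{v\in V:e(v,Z)\ge200\ell\},\qquad Y=\{v\in V:e(v,Z')\ge200\ell\},\qquad W=km\ell.$$
Counting the edges at $Z$ and $Z'$ gives
$$|X|,|Y|\le km/(200\ell).\tag{2}$$

Let $D$ be the bipartite double cover of $G^+$. It has two vertices $v^0,v^1$ for each vertex $v$, and two edges $u^0v^1,u^1v^0$ for each edge $uv$. For a template, put $T=X^0\cup Y^1$ and $b=|\partial(T;D)|$. Then
$$b=\sum_{u\in X,\ v\notin Y}e(u,v)+\sum_{u\in Y,\ v\notin X}e(u,v)=\sum_{v\in V(G^+)}\big|e(v,X)-k\mathbf 1_Y(v)\big|.\tag{3}$$
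Every edge leaving $X\cup Y$ is counted here, so (1) gives
$$b\ge K\ell^3|X\cup Y|.\tag{4}$$

Join two vertices of $Z\cup Z'$ if their distance in $G$ is at most 3. The components of this auxiliary graph divide the template into *connected* templates. A given vertex lies in $Z\cup Z'$ for at most $3^m(6k^3)^m\le k^{4m}$ connected templates of order $m$.

All neighbors of a vertex that lie in $Z\cup Z'$ belong to one component. Hence $X$ and $Y$ are the unions of the corresponding sets for the components. Moreover, the sets $X\cup Y$ of different components are disjoint and have no edges between them. In particular, $m$, $W$ and $b$ are additive over components, and $\partial(T;D)$ is the disjoint union of the corresponding edge sets.

**Claim 1.** The set $V$ can be partitioned into groups of size at most 4 with the following property. If $\tau(S)$ denotes the number of groups meeting $S$ in one, two or three vertices, then every template satisfies
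$$k\tau(X)=O(\ell b+W)\qquad\text{and}\qquad k\tau(Y)=O(\ell b+W).$$

**Proof of Claim 1.** Form $R\subseteq E(D)$ by taking edges independently with probability $q=40\ell/k$. We define two kinds of bad events of order $m$.

The first kind is that a given connected template of order $m$ violates
$$|R\cap\partial(T;D)|\le2qb+20m\ell.\tag{5}$$
Since $\mathbb E\exp|R\cap\partial(T;D)|\le\exp(2qb)$, this has probability at most $k^{-20m}$.

The second kind is that $R$ contains no edge leaving a given set of $m\le k/16$ vertices of $V^0\cup V^1$ that is connected in $D$. At least $m(k-8m)\ge km/2$ edges leave such a set, so this also has probability at most $k^{-20m}$.

Each event of order $m$ uses at most $k^3m$ edges, by (2). Each edge is used by at most $2k\cdot k^{4m}+2(3k)^m$ events of order $m$. By Lemma F we can choose $R$ so that no bad event occurs. By additivity, (5) then holds for all templates.

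Take a spanning tree of each component of $(V(D),R)$, and a closed walk that traverses each edge of this tree twice. List the vertices of $V^0$ in the tree in the order of their first visits. Cut the list into consecutive groups of four, the last of which may be smaller. Identifying $V^0$ with $V$ gives our partition.

Suppose that a group meets both $X$ and $V\setminus X$. The portion of the walk between its first and last members then uses an edge of $R\cap\partial(T;D)$. These portions do not overlap, so there are at most $2|R\cap\partial(T;D)|$ such groups.

Any other group counted by $\tau(X)$ is the last group of a tree that meets $T$. Such a tree either contains an edge of $\partial(T;D)$, or lies inside $T$ and so has more than $k/16$ vertices. Therefore
$$\tau(X)\le3|R\cap\partial(T;D)|+16|T|/k.$$
The bound for $X$ follows from (2) and (5). Interchanging $Z$ and $Z'$ preserves $b$ and $W$, and gives the bound for $Y$. ◊

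Fix these groups, and make each added leaf a group by itself. Within each group, give the vertices distinct pairs $(a_v,a'_v)\in\{\pm1\}^2$. Let $r=\lceil30\ell\rceil$, and for each group $g$ choose $\varepsilon(g)\in\{\pm1\}^r$ uniformly and independently. The *label* of $v\in g$ is $(\sigma_1(v),\dots,\sigma_r(v))$, where
$$\sigma_1(v)=a_v\varepsilon_1(g),\qquad\sigma_i(v)=a'_v\varepsilon_i(g)\quad(2\le i\le r).$$

For $J\subseteq\{1,\dots,r\}$, write $\sigma_J=\prod_{j\in J}\sigma_j$ and $\varepsilon_J=\prod_{j\in J}\varepsilon_j$. Thus $\sigma_J(v)$ is $\varepsilon_J(g)$ times a nonrandom sign. For $i\ge2$, each of $\sigma_1$, $\sigma_i$ and $\sigma_1\sigma_i$ sums to zero on every group of size 4. For $J\ne\emptyset$ and $u\in V$, define
$$\delta_J(u)=\sigma_J(u)\sum_ve(u,v)\sigma_J(v).$$

For $2\le i\le r$, the four values of $(\sigma_1,\sigma_i)$ divide $V(G^+)$ into four *$i$-classes*. If $U$ is one of them, let $U'$ be the *opposite* class, in which both signs are reversed. Let $A_i$ be the set of edges joining opposite $i$-classes. The indicator function of $U$ has the form
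$$\mathbf 1_U=\tfrac14\sum_{I\subseteq\{1,i\}}\pm\sigma_I,\tag{6}$$
where the signs depend only on the value defining $U$, and the sign for $I=\emptyset$ is positive.

**Claim 2.** The labels can be chosen so that the following hold for all nonempty $J$, all $2\le i\le r$, all $i$-classes $U$ and all templates.

(i) Adjacent vertices of $G^+$ have different labels.

(ii) $|\delta_J(u)|=O(\sqrt{k\ell})$ for every $u\in V$.

(iii) $b=O(c+W)$, where $c=|\partial((X\cap U)\cup(Y\cap U');A_i)|$.

(iv) $|\delta_J(X\cap U)|$ is $O(W)$ if $J\not\subseteq\{1,i\}$, and is $O(W+\sqrt{\ell bW})$ otherwise. The same holds with $Y$ in place of $X$.

**Proof of Claim 2.** We apply Lemma F to the variables $\varepsilon(g)$. Vertices in one group always have different labels. So (i) fails at a given edge with probability at most $2^{-r}\le k^{-20}$.

The sum $\sum_ve(u,v)\sigma_J(v)$ is a linear form in the signs $\varepsilon_J(g)$. The absolute values of its coefficients are at most 32 and sum to at most $k$. By Lemma E(b) with $t=100\ell$ and a union bound over $J$, property (ii) fails at a given $u$ with probability at most $k^{-20}$. We give both of these kinds of events order 1.

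It suffices to obtain (iii) and (iv) for connected templates. Indeed, $c$ and $\delta_J(X\cap U)$ are additive over components, and the terms $\sqrt{\ell bW}$ can be summed by the Cauchy–Schwarz inequality. The statement for $Y$ follows by interchanging $Z$ and $Z'$. So fix a connected template of order $m$. In each use of Lemma E below we take $t=100m\ell$.

For (iii), consider the $b$ edges counted, with repetition, by the two sums in the middle of (3). An edge in the first sum contributes to $c$ exactly when $u\in U$ and $v\in U'$. An edge in the second contributes exactly when $u\in U'$ and $v\in U$. Nothing else contributes. If $u$ and $v$ are in different groups, the probability of contributing is $1/16$. At most $24(|X|+|Y|)\le W$ of the counted edges lie within groups, so $\mathbb Ec\ge(b-W)/16$.

Changing $\varepsilon(g)$ changes $c$ by at most the number of counted edges that meet $g$. Each of these numbers is $O(k)$, and their sum is at most $2b$. By Lemma E(b), outside the exceptional event we have
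$$c\ge(b-W)/16-O(\sqrt{bW}),$$
which implies (iii).

For (iv), put
$$Q(I,J)=\sum_{u\in X}\sum_ve(u,v)\sigma_I(u)\sigma_J(v).$$
By (6), $\delta_J(X\cap U)=\frac14\sum_{I\subseteq\{1,i\}}\pm Q(I\triangle J,J)$. The term $Q(\emptyset,J)$ occurs only when $J\subseteq\{1,i\}$.

First let $I\ne\emptyset$. Then $Q(I,J)=\sum_{g,h}M_{gh}\varepsilon_I(g)\varepsilon_J(h)$ for a nonrandom matrix $M$. The numbers $|M_{gh}|$ are at most 128. They sum to at most $4k$ in each row and column, to at most $k|X|$ in total, and to at most $24|X|$ on the diagonal. Hence, by (2),
$$\|M\|\le4k,\qquad\|M\|_F^2=O(k^2m/\ell),\qquad|\operatorname{tr}M|\le W.$$
If $I=J$, we apply Lemma E(c) to $M$. If $I\ne J$, all the signs $\varepsilon_I(g)$ and $\varepsilon_J(h)$ are independent, and we apply it to $\left(\begin{smallmatrix}0&M\\0&0\end{smallmatrix}\right)$. In both cases we obtain $|Q(I,J)|=O(W)$.

Now let $J\subseteq\{1,i\}$. We can write
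$$Q(\emptyset,J)=\sum_ve(v,X)\sigma_J(v)=\sum_gc_g\varepsilon_J(g),$$
with nonrandom coefficients satisfying $|c_g|\le4k$. Split $e(v,X)$ into $k\mathbf 1_Y(v)$ and $e(v,X)-k\mathbf 1_Y(v)$. The first part contributes nothing to $c_g$ if $g$ meets $Y$ in zero or four vertices. So (3) and Claim 1 give
$$\sum_g|c_g|\le3k\tau(Y)+b=O(\ell b+W).$$
Thus $\sum_gc_g^2=O(k(\ell b+W))$, and Lemma E(b) gives $|Q(\emptyset,J)|=O(W+\sqrt{\ell bW})$. This yields (iv).

Over all choices of $i,U,I,J$, we have applied Lemma E at most $k^{50}$ times to this template, each time with failure probability at most $2k^{-100m}$. The event that some application fails has probability at most $k^{-20m}$, and we give it order $m$. It uses only the groups of the at most $2k^2m$ vertices within distance 2 of $Z\cup Z'$.

Each group is used by at most $8k^2\cdot k^{4m}$ template events of order $m$. It is also used by at most $9k$ events for (i) and (ii), each of which uses at most $k+1$ groups. Lemma F now proves the claim. ◊

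### *Part 2 – Making the Pieces Regular*

Fix labels as in Claim 2. By (6) and (ii), each vertex of $V$ has $k/4+O(\sqrt{k\ell})\ge k/5$ edges to each $i$-class.

For $f:V\to\mathbb R$, let $\|f\|_i$ be the least $\lambda\ge0$ such that
$$\Big|\sum_{u\in S}\sigma_1(u)f(u)\Big|\le\lambda\,|\partial(S;A_i)|\qquad\text{for all }S\subseteq V,$$
and let it be infinite if there is no such $\lambda$. This quantity is homogeneous and satisfies the triangle inequality. The next claim passes from templates to arbitrary sets.

**Claim 3.** There is a number $\gamma=O(K^{-1/2})$ such that, for $2\le i\le r$ and $J\neq\emptyset$,
$$\|\sigma_1\|_i\le\gamma/\ell,\qquad\|\delta_J\|_i\le\begin{cases}\gamma&\text{if }J\subseteq\{1,i\},\\ \gamma/\ell&\text{otherwise.}\end{cases}$$

**Proof of Claim 3.** Every edge of $A_i$ lies within one of the two pairs of opposite classes. It therefore suffices to consider a nonempty set $S\subseteq V\cap(U\cup U')$ for one $i$-class $U$. Put
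$$P=S\cap U,\qquad P'=S\cap U',\qquad s=|S|,\qquad\beta=|\partial(S;A_i)|.$$

Call $v\in V\cap U$ *doubtful* if either $v\in P$ and $e(v,P')<0.15k$, or $v\notin P$ and $e(v,P')>0.05k$. Define doubtful vertices of $V\cap U'$ in the same way, with $P$ and $P'$ interchanged. A doubtful vertex meets at least $0.05k$ edges of $\partial(S;A_i)$, so there are at most $40\beta/k$ of them.

Choose $Z\subseteq P'$ and $Z'\subseteq P$ by taking vertices independently with probability $p=2000\ell/k$. For the template $(Z,Z')$, let $S^*=(X\cap U)\cup(Y\cap U')$ and $N=S\triangle S^*$.

Suppose that $v\in V\cap U$ is not doubtful. The mean of $e(v,Z)$ is at least $300\ell$ if $v\in P$, and at most $100\ell$ otherwise. Lemma E(a) gives $\Pr(v\in N)\le k^{-2}$, and this probability is zero unless $v$ has a neighbor in $S$. The same is true in $V\cap U'$. So the expected number of vertices of $N$ that are not doubtful is at most $s/k$. Also $\mathbb Em=ps$. By Markov's inequality, we can fix a template for which
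$$k|N|\le40\beta+3s,\qquad W\le3kps\ell=6000\ell^2s.\tag{7}$$

We have $|\partial(S^*;A_i)|\le\beta+k|N|$, so (iii) and (7) give $b=O(\beta+\ell^2s)$. On the other hand, (4) and $K\ell^3\le k$ give
$$b\ge K\ell^3(s-|N|)\ge K\ell^3s-k|N|.$$
Hence $K\ell^3s=O(\beta+\ell^2s)$. Since $K$ is large, we conclude in turn that
$$s=O\Big(\frac{\beta}{K\ell^3}\Big),\qquad W=O\Big(\frac{\beta}{K\ell}\Big),\qquad b=O(\beta),\qquad|N|=O\Big(\frac\beta k\Big).\tag{8}$$
The first estimate gives the bound on $\|\sigma_1\|_i$.

Since $\sigma_1$ is constant on each of $P$ and $P'$, property (ii) gives
$$\Big|\sum_{u\in S}\sigma_1(u)\delta_J(u)\Big|\le|\delta_J(X\cap U)|+|\delta_J(Y\cap U')|+O(|N|\sqrt{k\ell}).$$
By (8) and $k\ge K\ell^3$, the last term is $O(\beta/(\sqrt K\ell))$. By (iv) and (8), the other two terms are $O(\beta/(K\ell))$ if $J\not\subseteq\{1,i\}$, and $O(\beta/\sqrt K)$ otherwise. ◊

For $1\le i\le r$, let $B_i$ be the set of edges of $G^+$ whose ends have labels that first differ in coordinate $i$. By (i), these sets partition $E(G^+)$. Note that $A_i\subseteq B_1$ for $i\ge2$. The indicator of $uv\in B_i$ is
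$$2^{-i}\big(1-\sigma_i(u)\sigma_i(v)\big)\prod_{j<i}\big(1+\sigma_j(u)\sigma_j(v)\big).$$
Expanding this product, and the analogous one for $A_i$, we find that on $V$
$$\deg_{B_i}=2^{-i}k+2^{-i}\sum_{\emptyset\ne J\subseteq\{1,\dots,i\}}\pm\delta_J,\qquad\deg_{A_i}=\frac k4+\frac14\sum_{\emptyset\ne J\subseteq\{1,i\}}\pm\delta_J.$$
For $i\ge2$, Claim 3 therefore gives
$$\|\deg_{B_i}-2^{-i}k\|_i\le3\gamma2^{-i}+\gamma/\ell,\qquad\|\deg_{A_i}-k/4\|_i\le\gamma.\tag{9}$$

**Claim 4.** There are integers $k_i$ and pairwise disjoint sets $R_i\subseteq A_i$, for $2\le i\le r$, such that every vertex of $V$ has degree $k_i$ in $B_i\cup R_i$.

**Proof of Claim 4.** Let $w_i=(2^{-i}+1/r)/10$. Choose $\lambda_i\in[w_i,w_i+4/k]$ so that $k_i=2^{-i}k+\lambda_ik/4$ is an integer, and put $f_i=k_i-\deg_{B_i}$. For either choice of sign,
$$f_i\pm4\sigma_1-\lambda_i\deg_{A_i}=-(\deg_{B_i}-2^{-i}k)-\lambda_i(\deg_{A_i}-k/4)\pm4\sigma_1.$$
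By (9) and Claim 3, the value of $\|\cdot\|_i$ on this function is at most
$$3\gamma2^{-i}+\gamma\lambda_i+5\gamma/\ell=O(\gamma\lambda_i).$$
This is at most $\lambda_i$, because $K$ is large. By Lemma C, the function is the degree function on $V$ of a weighting of $A_i$ with values in $[-\lambda_i,\lambda_i]$. Adding $\lambda_i$ on every edge of $A_i$, we obtain weightings $x_i^\pm:A_i\to[0,2\lambda_i]$ with
$$\deg_{x_i^\pm}=f_i\pm4\sigma_1\quad\text{on }V.$$

Extend these weightings by zero. Their sum on any edge is at most $4\sum_{i\ge2}\lambda_i\le0.6+16r/k<1$. Lemma D now gives pairwise disjoint sets $R_i^\pm\subseteq A_i$ such that
$$\sigma_1\deg_{R_i^-}\le\sigma_1f_i\le\sigma_1\deg_{R_i^+}\quad\text{on }V.$$

Sum these inequalities over any $S\subseteq V$. The contributions of edges inside $S$ cancel, since their ends have opposite values of $\sigma_1$. We get
$$-d^-(S)\le\sum_{u\in S}\sigma_1(u)f_i(u)\le d^+(S),$$
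where $d^\pm$ is computed in $R_i^+\cup R_i^-$. The function $f_i$ is integral. So Lemma C, with $a=0$ and $a'=1$, gives a set $R_i\subseteq R_i^+\cup R_i^-$ with $\deg_{R_i}=f_i$ on $V$. ◊

Put $H_i=B_i\cup R_i$ for $i\ge2$, and $H_1=B_1\setminus\bigcup_{i\ge2}R_i$. These sets partition $E(G^+)$. Each $H_i$ is bipartite, because $\sigma_i$ separates the ends of each of its edges. Every vertex of $V$ has degree $k_i$ in $H_i$, where $k_1=k-\sum_{i\ge2}k_i$. Delete the added leaves and apply Lemma A to each piece. This gives $\chi'(G)\le\sum_ik_i=k$, and Proposition 1 is proved.

### *Part 3 – Reducing the Multiplicity*

Now let $G$ be as in Theorem 1. Put $\rho=\Delta/\mu\ge1$ and $C=K+9$. We may assume that
$$\operatorname{mad}(G)\le\Delta-(K+8)\mu\log^3(2\rho),\tag{10}$$
since otherwise Theorem A gives $\chi'(G)\le\Delta+\mu<\operatorname{mad}(G)+C\mu\log^3(2\rho)$. We show that (10) implies $\chi'(G)\le\Delta$.

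By (10), $\rho\ge8$. Let $a=\lfloor\rho/2\rfloor$, so that $0\le\Delta-2a\mu<2\mu$. Since $\operatorname{mad}(G)\le\Delta-3\mu$, we can apply Observation 2 successively with $d=\Delta,\Delta-1,\dots,2a\mu+1$, removing one matching each time. After $\Delta-2a\mu$ removals we are left with a multigraph $H$ of maximum degree at most $2a\mu$.

Using Euler tours, orient $H$ so that all indegrees and outdegrees are at most $a\mu$. Separately, assign owners to the edges of $H$ by Lemma B(b). At each vertex $v$, list the outgoing edges so that those owned by $v$ come first, and edges with the same ends and the same owner are consecutive. Cut the list into consecutive blocks of $\mu$ edges, the last of which may be smaller. This gives at most $a$ blocks. Do the same with the incoming edges.

Each edge lies in one outgoing block and one incoming block. The edges thus define a bipartite multigraph on the blocks, with maximum degree at most $\mu$. By Lemma A, we can split $H$ into spanning subgraphs $F_1,\dots,F_\mu$, each containing at most one edge from each block. We check the hypotheses of Proposition 1 for $F_j$, with $k=2a$.

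Each vertex has at most $2a$ blocks, so $\Delta(F_j)\le2a$.

The edges with a given tail, head and owner meet at most two outgoing blocks. There are four such types of edge between any two vertices, so $\mu(F_j)\le8$.

Finally, suppose that $v$ owns $o^+$ outgoing and $o^-$ incoming edges of $H$. The number of edges that it owns in $F_j$ is at most
$$\lceil o^+/\mu\rceil+\lceil o^-/\mu\rceil\le\frac{\operatorname{mad}(G)}{2\mu}+3.$$
Every edge inside a set is owned by a vertex of that set. So by (10),
$$\operatorname{mad}(F_j)\le\frac{\operatorname{mad}(G)}{\mu}+6\le2a+8-(K+8)\log^3(2\rho)\le2a-K\ln^3(2a).$$

Proposition 1 gives $\chi'(F_j)\le2a$ for every $j$. Hence $\chi'(G)\le(\Delta-2a\mu)+2a\mu=\Delta$, and Theorem 1 is proved. ◊

We end with three remarks. First, the factor $\mu$ cannot be removed from the bound in terms of $\operatorname{mad}(G)$. Take the complete graph of odd order $n\ge3$ with every edge of multiplicity $\mu$, so that $\Delta=\mu(n-1)$. Delete $\Delta/2-1$ edges that avoid one fixed vertex. There remain $\Delta(n-1)/2+1$ edges, so $\chi'>\Delta$, while
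$$\operatorname{mad}\le\max\{\Delta-\mu,\ \Delta-(\Delta-2)/n\}\le\Delta-2(\mu-1)/3.$$
Thus the error term in the first inequality of Theorem 1 is optimal up to a factor $O(\log^3(2\Delta/\mu))$.

Second, Theorem 1 finds a dense subgraph in a multigraph with $\chi'>\Delta$, which is what Conjecture A asks for. Unlike Theorems D and E, it does not bound the average degree of a whole critical multigraph.

Third, Conjecture A remains open. In particular, Corollary 1 adds nothing to Theorem C unless $\Delta/\mu$ exceeds a large constant. Theorem 1 does show that the asymptotic form of the conjecture, with hypothesis $\Gamma\le(1-\epsilon)\Delta$, now needs to be proved only when $\Delta/\mu$ is bounded in terms of $\epsilon$.

## References

[1] N. Alon and J. H. Spencer, *The Probabilistic Method*, 4th ed., Wiley, 2016.

[2] A. Asadpour, M. X. Goemans, A. Mądry, S. Oveis Gharan and A. Saberi, An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem, *Oper. Res.* 65 (2017).

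[3] J. Beck and T. Fiala, "Integer-making" theorems, *Discrete Appl. Math.* 3 (1981).

[4] Y. Cao and G. Chen, On the average degree of edge chromatic critical graphs II, *J. Combin. Theory Ser. B* 145 (2020).

[5] G. Chen, F. Folz and S. Shan, Sharp bounds for the Overfull Conjecture in graphs and multigraphs, arXiv:2611.32763.

[6] G. Chen, Y. Hao, X. Yu and W. Zang, A short proof of the Goldberg–Seymour conjecture, arXiv:2407.09403.

[7] G. Chen, G. Jing and W. Zang, Proof of the Goldberg–Seymour conjecture on edge-colorings of multigraphs, *J. Comb. Optim.* 50 (2025), Article 23.

[8] G. Chen, Y. Ma, Y. Su and S. Wang, Average degrees of edge-$\Delta$-critical multigraphs, arXiv:2606.12271.

[9] A. Ferber, B. Frederickson, D. Mao, L. Yepremyan and Y. Zhu, Regular bipartite decompositions of pseudorandom graphs, arXiv:2410.12981.

[10] A. Ferber and V. Jain, 1-factorizations of pseudorandom graphs, arXiv:1803.10361.

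[11] M. K. Goldberg, Edge-coloring of multigraphs: recoloring technique, *J. Graph Theory* 8 (1984).

[12] G. Jing, On edge coloring of multigraphs, arXiv:2308.15588.

[13] J. Kahn, Asymptotics of the chromatic index for multigraphs, *J. Combin. Theory Ser. B* 68 (1996).

[14] C. McDiarmid, On the method of bounded differences, in *Surveys in Combinatorics*, Cambridge University Press, 1989.

[15] M. Plantholt, A combined logarithmic bound on the chromatic index of multigraphs, arXiv:1012.5003.

[16] M. Rudelson and R. Vershynin, Hanson–Wright inequality and sub-gaussian concentration, *Electron. Commun. Probab.* 18 (2013).

[17] A. A. Sapozhenko, On the number of connected subsets with given cardinality of the boundary in bipartite graphs, *Metody Diskret. Analiz.* 45 (1987).

[18] A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Springer, 2003.

[19] M. Stiebitz, D. Scheide, B. Toft and L. M. Favrholdt, *Graph Edge Coloring: Vizing's Theorem and Goldberg's Conjecture*, Wiley, 2012.
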